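\documentclass[prr,aps,amsmath,amssymb,onecolumn]{revtex4-1}
\usepackage{bm}

\begin{document}
\title{Spin-wave growth rates for Shapiro resonances of arbitrary order and amplitude\\ in a spinor Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the growth of spin waves in a polar spin-1 Bose-Einstein condensate under a sinusoidal quadratic Zeeman drive. Imaeda, Fujimoto, and Kawaguchi [arXiv:2107.09924] obtained the Floquet-Lyapunov exponents of the first three Shapiro resonances for weak driving. Here we treat every order, amplitude, frequency, and interaction strength. Continuing the spin-wave equation to imaginary time, we derive an exact envelope that bounds the exponent from above and is attained in every resonance. We prove that the envelope decreases strictly with the wavenumber as long as the drive stays in the polar phase. All resonances are then open, and each grows faster than all resonances of higher order. We also obtain explicit two-sided bounds on the exponents and widths, and a product formula that is asymptotically exact for weak driving, for weak interaction, and at high order. The results carry over to the Shapiro steps of an overdamped Josephson junction.
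\end{abstract}

\maketitle

\section{Introduction}
Periodic driving is a standard tool for controlling ultracold gases~\cite{Eckardt}. In a spin-1 Bose-Einstein condensate (BEC)~\cite{KU}, a modulated quadratic Zeeman (QZ) energy resonantly converts pairs of $m=0$ atoms into $m=\pm1$ atoms~\cite{Hoang,Evrard}. Evrard \textit{et al.}~\cite{Evrard} described these Shapiro resonances by time averaging in a single spatial mode, which multiplies the spin-exchange coupling by a Bessel function. Imaeda, Fujimoto, and Kawaguchi~\cite{IFK} included the spatial degrees of freedom and showed that a spin wave of energy $E_k$ grows near $\hbar\Omega=2E_k/J$, where $\Omega$ is the driving frequency and $J$ is a positive integer. They calculated the growth rate, or Floquet-Lyapunov (FL) exponent, perturbatively for $J=1,2,3$, and the width of the resonance for $J=1,2$.

The same linear equation underlies the resistively shunted junction (RSJ) model of an overdamped Josephson junction~\cite{RP,BKT,AGG}, where more is known. The Floquet multipliers satisfy an exact transcendental equation~\cite{BG}. The monodromy has been expressed through Stokes multipliers and a transition matrix~\cite{G18}, and the points where the steps close have been studied in this way~\cite{G18,BibG}. The step boundaries are known asymptotically at large amplitude~\cite{KR} and at low frequency~\cite{G26,A26}. To our knowledge, these works provide neither an explicit growth rate for a general step nor a comparison of different steps at finite amplitude and frequency.

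In this work, we supply both. First, we derive an exact envelope of the FL exponent, which is attained in every resonance [Eqs.~\eqref{eq:B} and \eqref{eq:main}]. Second, we prove that the resonances are strictly ordered in strength throughout the polar regime [Eq.~\eqref{eq:order}], and we bound their heights and widths from both sides [Eqs.~\eqref{eq:encl} and \eqref{eq:width}]. Finally, we obtain a closed formula for all $J$ [Eqs.~\eqref{eq:weak} and \eqref{eq:high}]. The analysis is entirely analytical.

Section~\ref{sec:models} introduces the model. Section~\ref{sec:linear} contains the nonperturbative results, and Sec.~\ref{sec:closed} the closed formulas. We discuss their consequences in Sec.~\ref{sec:disc} and conclude in Sec.~\ref{sec:conc}. The longer proofs are given in the Appendices.

\section{Models\label{sec:models}}

\subsection{Spin-wave equation}
We consider a uniform spin-1 BEC of density $\bar\rho$ and atomic mass $M$, with spin-independent coupling $c_0$, spin-dependent coupling $c_1\neq0$, and QZ energy $q(t)=q_0+q_{\rm osc}\sin\Omega t$. Near the polar state, we write the order parameter as $e^{-ic_0\bar\rho t/\hbar}(\delta\psi_1,\sqrt{\bar\rho}+\delta\psi_0,\delta\psi_{-1})$. In the linearized Gross-Pitaevskii equation, $\delta\psi_0$ decouples from the drive, and~\cite{KU}
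\begin{align}
i\hbar\,\partial_t\delta\psi_{\pm1}=\Big[-\frac{\hbar^2\nabla^2}{2M}+q(t)+c_1\bar\rho\Big]\delta\psi_{\pm1}+c_1\bar\rho\,\delta\psi_{\mp1}^* .
\end{align}
We take the Fourier components $u=\delta\tilde\psi_1(\bm k)$ and $v={\rm sgn}(c_1)[\delta\tilde\psi_{-1}(-\bm k)]^*$ and the time $\tau=\Omega t-\pi/2$. Then
\begin{align}
i\frac{d}{d\tau}\begin{pmatrix}u\\v\end{pmatrix}
=\begin{pmatrix}p&\gamma\\-\gamma&-p\end{pmatrix}\begin{pmatrix}u\\v\end{pmatrix},
\qquad p=\alpha+\beta\cos\tau,
\label{eq:sys}
\end{align}
where, with $\epsilon_k=\hbar^2k^2/2M$,
\begin{align}
\alpha=\frac{\epsilon_k+q_0+c_1\bar\rho}{\hbar\Omega},\qquad
\beta=\frac{q_{\rm osc}}{\hbar\Omega},\qquad
\gamma=\frac{|c_1|\bar\rho}{\hbar\Omega},\qquad
\nu\equiv\sqrt{\alpha^2-\gamma^2}=\frac{E_k}{\hbar\Omega}.
\end{align}
The resonant spin and nematic variables of Ref.~\cite{IFK} are constant linear combinations of $\delta\psi_{\pm1}$ and their conjugates, so they have the same FL exponent.

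Equation~\eqref{eq:sys} conserves $|u|^2-|v|^2$, and its evolution matrix $\hat T$ from $\tau=0$ to $2\pi$ belongs to SU(1,1). We write the FL exponent as $\lambda_{\rm FL}=\Omega\lambda$. With $\Delta={\rm tr}\,\hat T/2$, we have $\cosh2\pi\lambda=|\Delta|$ if $|\Delta|>1$, and $\lambda=0$ otherwise.

\subsection{Phase equation}
For solutions with $v/u=e^{i\varphi}$ and real $\varphi$, Eq.~\eqref{eq:sys} gives
\begin{align}
\frac{d\varphi}{d\tau}=2\alpha+2\beta\cos\tau+2\gamma\cos\varphi .
\label{eq:rsj}
\end{align}
This is the RSJ equation with dc bias $\alpha/\gamma$, ac amplitude $\beta/\gamma$, and frequency $1/(2\gamma)$. We denote its rotation number by $W=\lim_{\tau\to\infty}\varphi/\tau$.

\subsection{Parameter setup}
We fix arbitrary $\beta,\gamma>0$ and vary $\alpha$, which amounts to varying $k$ for a given drive. The \emph{polar regime} considered in Ref.~\cite{IFK} is $q_0-q_{\rm osc}>\max(0,-2c_1\bar\rho)$. For either sign of $c_1$, it is equivalent to
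\begin{align}
\alpha>\beta+\gamma\quad\text{for all }k.
\label{eq:polar}
\end{align}
We assume this condition only where stated.

\section{Linear analysis at arbitrary amplitude\label{sec:linear}}

\subsection{Resonant conditions}
For $J\ge1$, we define the $J$th resonance as the set of $\alpha$ with $W=J$, that is, the $J$th Shapiro step of Eq.~\eqref{eq:rsj}. We confirm below that its interior is an instability band. Since $W$ is continuous and nondecreasing in $\alpha$, the resonances are disjoint intervals $[\alpha_J^-,\alpha_J^+]$, possibly single points, arranged in increasing order of $J$. We denote the maximum of $\lambda$ on the $J$th interval by $\lambda_J^{\max}$.

For constant $p\geq\gamma$, the rotation number is $2\sqrt{p^2-\gamma^2}$. Comparison with constant $p$ therefore shows that
\begin{align}
\Big|\alpha-\sqrt{\gamma^2+J^2/4}\Big|\le\beta,\qquad
\omega_+\equiv\sqrt{(\alpha+\beta)^2-\gamma^2}\ \ge\ \frac J2
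\label{eq:loc}
\end{align}
on the $J$th resonance. In particular, all resonances lie in the half-line $\alpha>\gamma-\beta$, on which we work in this section. Averaging Eq.~\eqref{eq:rsj} also gives $|2\alpha-J|\le2\gamma$.

\subsection{Solution decaying in imaginary time\label{sec:imag}}
The solutions of Eq.~\eqref{eq:sys} are entire functions of $\sigma=-i\tau$. With a prime denoting $d/d\sigma$, they obey
\begin{align}
u'=pu+\gamma v,\qquad v'=-\gamma u-pv,\qquad p=\alpha+\beta\cosh\sigma .
\label{eq:imag}
\end{align}
Let $P=\alpha\sigma+\beta\sinh\sigma$. There is a unique solution $\bm y(\sigma)$ with $e^{P}\bm y\to(0,1)^{\rm T}$ as $\sigma\to+\infty$. We need two of its properties.

The first is its norm $N=v(0)^2-u(0)^2$. The ratio $r=-u/v$ obeys $r'=2pr-\gamma(1+r^2)$, which we solve on $\sigma\ge0$ in the integral form
\begin{align}
r(\sigma)=\gamma\int_\sigma^\infty e^{-2\int_\sigma^s p}\,[1+r(s)^2]\,ds .
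\label{eq:ric}
\end{align}
Put $\omega=\sqrt{p^2-\gamma^2}$ and $r_0=(p-\omega)/\gamma<1$. The function $r_0$ decreases with $\sigma$ and satisfies $\gamma(1+r_0^2)=2pr_0$. Hence the right-hand side of Eq.~\eqref{eq:ric} is at most $r_0(\sigma)$ whenever $0\le r\le r_0$. The iterates starting from $r=0$ thus increase to a solution with $0<r\le r_0$. This solution yields
\begin{align}
\bm y=e^{-P}Y\begin{pmatrix}-r\\1\end{pmatrix},\qquad
Y(\sigma)=e^{-\gamma\int_\sigma^\infty r},\qquad
N(\alpha)=[1-r(0)^2]\,e^{-2\gamma\int_0^\infty r}.
\label{eq:N}
\end{align}
Every iterate decreases when $p$ is increased pointwise. Therefore
\begin{align}
0<N<1,\quad\text{and $N$ is nondecreasing in $p(\cdot)$, in particular in $\alpha$.}
\label{eq:Nmono}
\end{align}

The second property is its Wronskian with its own translate by one period. Let $\hat H_n$ be the symmetric $n\times n$ tridiagonal matrix with off-diagonal elements $-\beta$ and diagonal elements
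\begin{align}
h_j=j+2\alpha+\frac{\gamma^2}{j}=\frac{(j+\alpha)^2-\nu^2}{j},\qquad j=1,\dots,n.
\end{align}
In Appendix~\ref{app:wr} we prove, for every real $\alpha$, that
\begin{align}
\det[\hat T\bm y(0),\bm y(0)]=-2\pi i\gamma\,S(\alpha),\qquad
S(\alpha)=\lim_{n\to\infty}\frac{\beta^{2\alpha}\det\hat H_n}{\Gamma(n+1+2\alpha)} .
\label{eq:wr}
\end{align}
If no $h_j$ vanishes, expanding the determinant gives a series that converges absolutely for all $\beta$:
\begin{align}
S(\alpha)=\frac{\beta^{2\alpha}}{\Gamma(1+\alpha+\nu)\Gamma(1+\alpha-\nu)}
\Bigg[1+\sum_{l\ge1}(-\beta^2)^l\sum_{\substack{j_1\ge1\\ j_{i+1}\ge j_i+2}}\prod_{i=1}^l\frac1{h_{j_i}h_{j_i+1}}\Bigg].
\label{eq:series}
\end{align}
At $\gamma=0$, the limit in Eq.~\eqref{eq:wr} is Hurwitz's limit of Lommel polynomials~\cite{Watson} and equals the Bessel function $\mathcal J_{2\alpha}(2\beta)$.

Up to normalization, $S$ is a Stokes multiplier and $N$ is a connection coefficient between $\sigma=+\infty$ and $-\infty$. Glutsyuk~\cite{G18} used such data to study the closing points of the steps. We now show that their ratio determines the growth rate.

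\subsection{FL exponent on resonance}
Because $N>0$, we can write $\bm y(0)=\sqrt N\,\hat L\,(0,1)^{\rm T}$ with the Bogoliubov transformation
\begin{align}
\hat L=\frac1{\sqrt{1-r(0)^2}}\begin{pmatrix}1&-r(0)\\-r(0)&1\end{pmatrix},\qquad
\hat L^{-1}\hat T\hat L\equiv\begin{pmatrix}a&b\\b^*&a^*\end{pmatrix},\quad |a|^2-|b|^2=1 .
\end{align}
In this basis the Wronskian in Eq.~\eqref{eq:wr} equals $Nb$. Thus $b=-2\pi i\gamma S/N$, whose modulus is
\begin{align}
B(\alpha)=\frac{2\pi\gamma\,|S(\alpha)|}{N(\alpha)} .
\label{eq:B}
\end{align}
We write $a=\sqrt{1+B^2}\,e^{-i\Phi}$. The branch of $\Phi(\alpha)$ is fixed by following the transformed evolution matrix continuously from the identity at $\tau=0$, so $\Phi$ is continuous in $\alpha$. Since $\Delta={\rm Re}\,a$,
\begin{align}
\sinh^2 2\pi\lambda=\max\big\{0,\ B^2-(1+B^2)\sin^2\Phi\big\}.
\label{eq:shape}
\end{align}

To relate $\Phi$ to $J$, let $\theta$ be the phase of $v/u$ in the new basis. The change from $\varphi$ to $\theta$ is a circle diffeomorphism fixing $0$ and $\pi$, and it leaves $W$ unchanged. In one period, $\theta$ advances by
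\begin{align}
2\Phi-2\arg\Big(1+\frac ba\,e^{i\theta}\Big),
\label{eq:adv}
\end{align}
with the principal argument, because $|b/a|<1$ at all intermediate times. As $\theta$ varies, the advance fills the interval with endpoints $2\Phi\pm2\arctan B$. The rotation number equals $J$ exactly when some point advances by $2\pi J$. The $J$th resonance is therefore
\begin{align}
|\Phi(\alpha)-J\pi|\le\arctan B(\alpha),
\end{align}
and Eq.~\eqref{eq:shape} gives $\lambda>0$ where this inequality is strict.

As $\alpha\downarrow\gamma-\beta$, we have $W\le2\omega_+\to0$, which forces $\Phi<\pi$. As $\alpha\to\infty$, the advance diverges, and so does $\Phi$. Hence each resonance contains a point $\alpha_J^*$ with $\Phi(\alpha_J^*)=J\pi$. If there are several, any one may be chosen. With $\lambda_J^*=\lambda(\alpha_J^*)$, Eq.~\eqref{eq:shape} yields our main result,
\begin{align}
\sinh2\pi\lambda(\alpha)\le B(\alpha)\ \ \text{for all }\alpha>\gamma-\beta,\qquad
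\sinh2\pi\lambda_J^*=B(\alpha_J^*)\ \ \text{for all }J\ge1 .
\label{eq:main}
\end{align}
No restriction on $\beta$ or $\gamma$ has been made.

\subsection{Ordering of the resonances}
We now assume $\alpha\ge\beta$, which is weaker than Eq.~\eqref{eq:polar}. Define
\begin{align}
G(\alpha)=\prod_{j\ge1}\Big[1+\frac{\gamma^2}{j(j+2\alpha)}\Big]
=\frac{\Gamma(1+2\alpha)}{\Gamma(1+\alpha+\sqrt{\alpha^2-\gamma^2})\,\Gamma(1+\alpha-\sqrt{\alpha^2-\gamma^2})}.
\end{align}
In Appendix~\ref{app:S} we prove that $\mathcal J_{2\alpha}(2\beta)>0$, that $S(\alpha)/\mathcal J_{2\alpha}(2\beta)$ is nonincreasing in $\alpha$, and that
\begin{align}
G(\alpha)\le\frac{S(\alpha)}{\mathcal J_{2\alpha}(2\beta)}\le G(\alpha-\beta),\qquad
\frac{\partial}{\partial\alpha}\ln\mathcal J_{2\alpha}(2\beta)<-2\,{\rm arccosh}\frac\alpha\beta .
\label{eq:Sb}
\end{align}
Together with Eq.~\eqref{eq:Nmono}, these statements give, for $\alpha'>\alpha\ge\beta$,
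\begin{align}
B(\alpha)>2\pi\gamma\,\mathcal J_{2\alpha}(2\beta)>0,\qquad
\frac{B(\alpha')}{B(\alpha)}<\exp\Big(-2\int_\alpha^{\alpha'}{\rm arccosh}\frac s\beta\,ds\Big)<1 .
\label{eq:Bmono}
\end{align}
Suppose that $\alpha_J^*\ge\beta$. Equations~\eqref{eq:main} and \eqref{eq:Bmono} show that $\lambda_J^*>0$ and that $\lambda(\alpha)<\lambda_J^*$ for every $\alpha>\alpha_J^*$. Applying this to each successive resonance, we obtain
\begin{align}
\lambda_J^{\max}\ge\lambda_J^*>\lambda_{J+1}^{\max}\ge\lambda_{J+1}^*>\lambda_{J+2}^{\max}\ge\cdots>0 .
\label{eq:order}
\end{align}

\subsection{Explicit bounds on the height and width}
The norm $N$ is controlled by the elliptic integral
\begin{align}
I(\alpha)=2\int_0^\infty\Big[\alpha+\beta\cosh\sigma-\sqrt{(\alpha+\beta\cosh\sigma)^2-\gamma^2}\,\Big]d\sigma .
\end{align}
Appendix~\ref{app:N} shows that $0\le I+\ln N\le\gamma^2/(12\omega_+^3)$ for $\alpha\ge0$. Combining this with Eq.~\eqref{eq:Sb}, we find for $\alpha\ge\beta$
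\begin{align}
G(\alpha)\,e^{-\gamma^2/(12\omega_+^3)}\ \le\ \frac{B(\alpha)}{2\pi\gamma\,\mathcal J_{2\alpha}(2\beta)\,e^{I(\alpha)}}\ \le\ G(\alpha-\beta).
\label{eq:encl}
\end{align}
Since $1\le G\le e^{\pi^2\gamma^2/6}$ and $\omega_+\ge J/2$, the ratio of the two bounds on the $J$th resonance is at most
\begin{align}
\exp\Big[\gamma^2\Big(\frac{\pi^2}6+\frac2{3J^3}\Big)\Big],
\label{eq:ratio}
\end{align}
independently of the amplitude.

If $\alpha_J^->\beta+\gamma$, the width of the resonance obeys (Appendix~\ref{app:width})
\begin{align}
Q^{-2}\le\frac{\pi(\alpha_J^+-\alpha_J^-)}{\arctan(\tanh2\pi\lambda_J^*)}\le Q^2,\qquad
Q=\frac{\alpha_J^-+\beta+\gamma}{\alpha_J^--\beta-\gamma}.
\label{eq:width}
\end{align}

\section{Closed formulas for all orders\label{sec:closed}}

\subsection{Weak driving}
Let $\beta\to0$ at fixed $J$ and $\gamma$. Appendix~\ref{app:N} shows that, locally uniformly in $\alpha>\gamma$,
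\begin{align}
N=\beta^{2(\alpha-\nu)}\,\frac{2\nu}{\alpha+\nu}\,\frac{\Gamma(2\nu)^2}{\Gamma(\alpha+\nu)^2}\,[1+o(1)] .
\label{eq:Nweak}
\end{align}
The leading term of Eq.~\eqref{eq:series} then gives
\begin{align}
\frac B{2\pi}=\frac{\gamma\,\beta^{2\nu}\,\Gamma(\alpha+\nu)}{\Gamma(1+\alpha-\nu)\Gamma(2\nu)\Gamma(1+2\nu)}\,[1+o(1)] .
\end{align}
By Eq.~\eqref{eq:loc}, $2\nu=J+O(\beta)$ on the whole resonance, so $\beta^{2\nu}=\beta^J[1+o(1)]$. At $2\nu=J$, the quantity $x=\alpha-\nu$ satisfies $x(x+J)=\gamma^2$. We have $\Gamma(\alpha+\nu)/\Gamma(1+x)=\prod_{m=1}^{J-1}(x+m)$, and the factors pair as $(x+m)(x+J-m)=\gamma^2+m(J-m)$. Equation~\eqref{eq:main} therefore gives
\begin{align}
\lambda_J^{\max}=\gamma\,\frac{\beta^J}{J!}\,\Pi_J\,[1+O(\beta^2)],\qquad
\Pi_J=\prod_{m=1}^{J-1}\sqrt{1+\frac{\gamma^2}{m(J-m)}}\,,
\label{eq:weak}
\end{align}
except that the error has so far only been shown to be $o(1)$.

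To improve the error, note that $(-1)^J\Delta$ is analytic in $(\nu,\beta)$ and even in $\beta$, since reversing $\beta$ is a time shift. At $\beta=0$ it equals $\cos(2\pi\nu-J\pi)$, which has a nondegenerate maximum at $\nu=J/2$. The position $\nu_J$ and the value $\cosh2\pi\lambda_J^{\max}$ of this maximum are thus analytic in $\beta^2$. So is $(\lambda_J^{\max})^2$, which proves the error term in Eq.~\eqref{eq:weak}. Taylor expansion about the maximum gives the line shape
\begin{align}
\lambda^2=(\lambda_J^{\max})^2-(\nu-\nu_J)^2+O(\beta^{2J+1})
\label{eq:semi}
\end{align}
on the resonance. Its center is $\nu_1=1/2+O(\beta^2)$ and, by Appendix~\ref{app:trace},
\begin{align}
\nu_J=\frac J2+\frac{2\gamma^2\beta^2}{J(J^2-1)}+O(\beta^4)\qquad(J\ge2).
\label{eq:shift}
\end{align}

With $g=|c_1|\bar\rho$ and $\hbar\Omega\simeq2E_k/J$, the peak values of $\hbar\lambda_{\rm FL}$ for $J=1,2,3,4$ are
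\begin{align}
\frac{g\,q_{\rm osc}}{2E_k},\quad
\frac{g\,q_{\rm osc}^2\sqrt{E_k^2+g^2}}{2E_k^3},\quad
\frac{9g\,q_{\rm osc}^3(8E_k^2+9g^2)}{128E_k^5},\quad
\frac{2g\,q_{\rm osc}^4(3E_k^2+4g^2)\sqrt{E_k^2+g^2}}{9E_k^7}.
\end{align}
The first and third agree with Ref.~\cite{IFK}. The $J=2$ exponent of that work is evaluated at $\nu=1$, away from the peak. There Eqs.~\eqref{eq:semi} and \eqref{eq:shift} give $\lambda\simeq\gamma\beta^2\sqrt{9+5\gamma^2}/6$, again in agreement. For $J\ge3$, the shift~\eqref{eq:shift} exceeds the width at sufficiently weak driving. The exponent then vanishes at $\hbar\Omega=2E_k/J$, and the $J=3$ expression of Ref.~\cite{IFK} should be read as the height of the displaced peak.

Equation~\eqref{eq:weak} is a counterpart of the gap formulas for the Mathieu~\cite{LK} and Whittaker-Hill~\cite{DM} equations.

\subsection{High order and weak interaction}
Let $J\to\infty$ at fixed $\beta$ and $\gamma$. Equation~\eqref{eq:adiab} of Appendix~\ref{app:width} gives $2\alpha=J+2\gamma^2/J+O(J^{-2})$ on the whole resonance. Up to errors $O(J^{-2}\ln J)$, we then have
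\begin{align}
\ln\frac{\mathcal J_{2\alpha}(2\beta)}{\mathcal J_J(2\beta)}=-\frac{2\gamma^2}J\ln\frac J\beta,\qquad
I=\frac{2\gamma^2}J\ln\frac J\beta,\qquad
\ln G(\alpha)=\ln G(\alpha-\beta)=\ln\Pi_J=\frac{\gamma^2}J\sum_{m=1}^{J}\frac1m .
\end{align}
The first relation follows from the power series of the Bessel function. The second follows from $p-\omega=\gamma^2/2p+O(p^{-3})$ and $\int_0^\infty d\sigma/p={\rm arccosh}(\alpha/\beta)/\sqrt{\alpha^2-\beta^2}$. The third follows by expanding the logarithms and using partial fractions. The first two contributions cancel in Eq.~\eqref{eq:encl}, leaving
\begin{align}
\lambda_J^{\max}=\gamma\,|\mathcal J_J(2\beta)|\,\Pi_J\Big[1+O\Big(\frac{\ln J}{J^2}\Big)\Big].
\label{eq:high}
\end{align}
By Eq.~\eqref{eq:width}, the width is $\alpha_J^+-\alpha_J^-=2\lambda_J^{\max}[1+O(1/J)]$.

Finally, let $\gamma\to0$ at fixed $J$ and $\beta$. Then $2\alpha\to J$, $N\to1$, and $S\to\mathcal J_J(2\beta)$. Hence $\lambda_J^{\max}/\gamma\to|\mathcal J_J(2\beta)|$, which is the familiar result of time averaging. The single expression $\gamma|\mathcal J_J(2\beta)|\Pi_J$ thus gives the leading behavior in all three limits.

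\section{Discussion\label{sec:disc}}
In an extended condensate, one drive excites infinitely many resonances at different wavenumbers. Equation~\eqref{eq:order} decides their competition in the linear stage. In the polar regime, let $J_0$ be the lowest order for which $\alpha_{J_0}^*$ corresponds to a real $k$. The fastest-growing spin wave then belongs to resonance $J_0$, or to resonance $J_0-1$ if that one is partly cut off by $k=0$. Some restriction on the amplitude is necessary for such an ordering. For example, if $2\beta$ is a positive zero of $\mathcal J_1$ and $\gamma$ is small, the second resonance is stronger than the first.

The bounds~\eqref{eq:encl} are narrow for realistic parameters. For $|c_1|\bar\rho\le0.1\hbar\Omega$, Eq.~\eqref{eq:ratio} shows that they differ by less than $2.4\%$, at every order and every amplitude in the polar regime. The simulations of Ref.~\cite{IFK} have $\gamma<0.05$, for which the difference is below $0.6\%$.

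At fixed $k$ and weak driving, Eq.~\eqref{eq:semi} with $\nu=E_k/\hbar\Omega$ gives the frequency width $\Delta\Omega$. With the growth time $\tau_{\rm FL}=1/(\Omega\lambda_J^{\max})$, we obtain
\begin{align}
\tau_{\rm FL}\,\Delta\Omega=\frac4J\,[1+O(\beta)],
\end{align}
which extends the $J=1$ trade-off of Ref.~\cite{IFK} to all orders.

For the Josephson junction, $2\lambda$ is the rate, per unit $\tau$, of relaxation to the phase-locked state. Equation~\eqref{eq:order} states that its maximum decreases from step to step once the dc bias exceeds the ac amplitude, at any frequency.

Our results concern a uniform system, a single driving harmonic, and the linear stage of the growth. The points $\alpha_J^*$ are defined implicitly. They are localized by Eqs.~\eqref{eq:loc} and \eqref{eq:adiab}, and within the $J$th resonance they solve $|\Delta|=\sqrt{1+B^2}$, with $\Delta$ given by Eq.~\eqref{eq:trace}.

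\section{Conclusion\label{sec:conc}}
We have derived an exact envelope for the FL exponent of a polar spin-1 BEC under sinusoidal QZ driving, and shown that it is attained in every Shapiro resonance. Its monotonicity implies that, in the polar regime, all resonances are open and strictly ordered in strength. It also yields two-sided bounds at finite amplitude and a product formula for all orders, which contains the known low-order exponents and the Bessel law as limits.

\appendix

\section{Wronskian of the decaying solution\label{app:wr}}
We use the classical relation between a Stokes multiplier and the late terms of an asymptotic series~\cite{DLMF}. For complex $\sigma$, write $\bm y=e^{-P}(-Y'/\gamma,Y)^{\rm T}$. Equation~\eqref{eq:imag} becomes
\begin{align}
Y''-2pY'+\gamma^2Y=0 .
\label{eq:Y}
\end{align}
In the variable $z=e^\sigma$, this equation has an irregular singularity of rank one at infinity, with formal solutions behaving as $1$ and $z^{2\alpha-1}e^{\beta z}$. By the standard existence theorem~\cite{DLMF}, the solution with $Y\to1$ as $z\to+\infty$ has a differentiable expansion $Y\sim\sum_{n\ge0}d_nz^{-n}$ in every closed subsector of $|\arg z|<3\pi/2$. Substitution gives
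\begin{align}
\beta(n+1)d_{n+1}+(n^2+2\alpha n+\gamma^2)d_n+\beta(n-1)d_{n-1}=0,\qquad d_0=1,\quad d_{-1}=0 .
\end{align}
Comparing this with the recurrence for tridiagonal determinants, we find
\begin{align}
d_{n+1}=(-1)^{n+1}\frac{\gamma^2\det\hat H_n}{(n+1)\beta^{n+1}} .
\label{eq:dn}
\end{align}

Let $Y_\pm$ be the values of $Y$ at $z=se^{\pm i\pi}$ with $s>0$. They solve the same equation and both tend to $1$. Their difference is therefore a multiple of the decaying solution,
\begin{align}
Y_+-Y_-=2\pi iC\,s^{2\alpha-1}e^{-\beta s}[1+O(1/s)] .
\end{align}
Apply Cauchy's formula to $Y-1$ in the domain $|z|>1$, $|\arg z|<\pi$. The arc at infinity does not contribute. The unit circle contributes a series in $1/z$ with bounded coefficients. The cut contributes $-(2\pi i)^{-1}\int_1^\infty(Y_+-Y_-)(s+z)^{-1}ds$. Expanding in $1/z$, we obtain for $n\to\infty$
\begin{align}
d_{n+1}=\frac{(-1)^{n+1}}{2\pi i}\int_1^\infty(Y_+-Y_-)s^n\,ds+O(1)
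=(-1)^{n+1}\frac{\Gamma(n+2\alpha)}{\beta^{n+2\alpha}}\,[C+o(1)] .
\end{align}
By Eq.~\eqref{eq:dn}, the limit defining $S$ exists, and $\beta C=\gamma^2S$.

The Wronskian is independent of $\sigma$, and $\hat T\bm y(0)=\bm y(-2\pi i)$. With $s=e^\sigma$, we thus have
\begin{align}
\det[\hat T\bm y(0),\bm y(0)]=\det[\bm y(\sigma-i\pi),\bm y(\sigma+i\pi)]
=\frac{e^{-2\alpha\sigma+2\beta\sinh\sigma}}{\gamma}\,(Y_-Y_+'-Y_+Y_-').
\end{align}
As $\sigma\to\infty$, the last factor is $-2\pi i\beta C\,s^{2\alpha}e^{-\beta s}[1+o(1)]$. The Wronskian equals $-2\pi i\beta C/\gamma$, which proves Eq.~\eqref{eq:wr}.

\section{Monotonicity and bounds for $S$\label{app:S}}
Let $\alpha\ge\beta$, and write $\hat H_n=\hat H_n^0+\hat K$ with $\hat K={\rm diag}(\gamma^2/j)$. The off-diagonal part has norm less than $2\beta$, so $\hat H_n^0\ge{\rm diag}(j+2\alpha-2\beta)>0$. The ratio
\begin{align}
\frac{\det\hat H_n}{\det\hat H_n^0}=\det\big[1+\hat K^{1/2}(\hat H_n^0)^{-1}\hat K^{1/2}\big]
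\label{eq:detratio}
\end{align}
decreases when $\hat H_n^0$ increases as a quadratic form. It therefore decreases with $\alpha$ and is at most $G(\alpha-\beta)$.

For the lower bound, Gaussian elimination gives $\det\hat H_n=\prod_jh_j\eta_j$, where $\eta_1=1$ and $\eta_{j+1}=1-\beta^2/(h_jh_{j+1}\eta_j)$. The $\eta_j$ are positive because $\hat H_n>0$. By induction they are nondecreasing in the $h_j$, hence in $\gamma^2$. The ratio~\eqref{eq:detratio} is thus at least $\prod_{j\le n}h_j/(j+2\alpha)$, which tends to $G(\alpha)$.

It remains to treat $\mathcal J_\ell\equiv\mathcal J_\ell(2\beta)$ for $\ell=2\alpha=2\beta\cosh\kappa$, $\kappa\ge0$. For large $m\in\ell+\mathbb N$ we have $0<\mathcal J_{m+1}<e^{-\kappa}\mathcal J_m$. If this holds for some $m\ge\ell$, then
\begin{align}
\mathcal J_{m-1}=\frac m\beta\mathcal J_m-\mathcal J_{m+1}>(2\cosh\kappa-e^{-\kappa})\mathcal J_m=e^\kappa\mathcal J_m .
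\end{align}
Downward induction gives $0<\mathcal J_\ell<e^{-\kappa}\mathcal J_{\ell-1}$. In particular, the ratio~\eqref{eq:detratio} converges to $S/\mathcal J_\ell$, which inherits its monotonicity and bounds.

For $\ell\ge2\beta-1$, the matrix $\hat H_n^0$ is positive, and both $\ln\det\hat H_n^0$ and $-\ln\Gamma(n+1+\ell)$ are concave in $\ell$. By Hurwitz's limit, $\ln\mathcal J_\ell$ is concave there. Hence $\partial_\ell\ln\mathcal J_\ell\le\ln(\mathcal J_\ell/\mathcal J_{\ell-1})<-\kappa$ for $\ell\ge2\beta$. This completes the proof of Eq.~\eqref{eq:Sb}.

\section{Estimates for $N$\label{app:N}}
\textit{Two-sided bound.} Put $r=\tanh\chi$, $r_0=\tanh\chi_0$, and $\delta=\chi_0-\chi\ge0$. Then $p=\omega\cosh2\chi_0$ and $\gamma=\omega\sinh2\chi_0$, and the equation for $r$ reads $\chi'=-\omega\sinh2\delta$. Using $I=2\gamma\int_0^\infty r_0$ and $\ln[1-r(0)^2]=2\int_0^\infty\chi'\tanh\chi$, we find
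\begin{align}
R\equiv I+\ln N=2\int_0^\infty\big[\gamma(\tanh\chi_0-\tanh\chi)-\omega\sinh2\delta\tanh\chi\big]d\sigma
=4\int_0^\infty\omega\sinh^2\delta\,d\sigma\ge0 .
\end{align}
Multiply $\delta'=\chi_0'+\omega\sinh2\delta$ by $\tanh\delta$ and integrate. The Cauchy-Schwarz inequality gives
\begin{align}
\frac R2=-\ln\cosh\delta(0)-\int_0^\infty\chi_0'\tanh\delta\,d\sigma
\le\Big(\int_0^\infty\frac{\chi_0'^2}{\omega}d\sigma\Big)^{1/2}\Big(\frac R4\Big)^{1/2}.
\end{align}
Now $\chi_0'=-\gamma p'/2\omega^2$, and $0\le p'\le p$ for $\alpha\ge0$. Therefore
\begin{align}
R\le\frac{\gamma^2}4\int_{\alpha+\beta}^\infty\frac{p\,dp}{(p^2-\gamma^2)^{5/2}}=\frac{\gamma^2}{12\omega_+^3}.
\end{align}

\textit{Weak driving.} Let $\alpha>\gamma$. The construction of Sec.~\ref{sec:imag} also applies to the profile $p=\alpha+\beta e^\sigma/2$, whose norm we call $N_e(\alpha)$. Since $0\le\beta e^{-\sigma}/2\le\beta/2$ for $\sigma\ge0$, Eq.~\eqref{eq:Nmono} gives
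\begin{align}
N_e(\alpha)\le N(\alpha)\le N_e(\alpha+\beta/2).
\label{eq:sand}
\end{align}
For this profile, the substitutions $\zeta=\beta e^\sigma$ and $Y=\zeta^xU$ with $x=\alpha-\nu>0$ turn Eq.~\eqref{eq:Y} into Kummer's equation, $\zeta U_{\zeta\zeta}+(1-2\nu-\zeta)U_\zeta-xU=0$. The solution with $Y\to1$ is
\begin{align}
U=\frac1{\Gamma(x)}\int_0^\infty e^{-\zeta s}s^{x-1}(1+s)^{-x-2\nu}ds .
\end{align}
As $\zeta\to0$, dominated convergence gives $U\to\Gamma(2\nu)/\Gamma(\alpha+\nu)$ and $\zeta U_\zeta\to0$, locally uniformly in $\alpha$. At $\sigma=0$, where $\zeta=\beta$, we thus have $r=Y'/(\gamma Y)\to x/\gamma$ and $1-r^2\to2\nu/(\alpha+\nu)$. Hence $N_e=(1-r^2)Y^2$ has the form~\eqref{eq:Nweak}. Replacing $\alpha$ by $\alpha+\beta/2$ changes that form by a factor $1+O(\beta\ln\beta)$, so Eq.~\eqref{eq:sand} proves Eq.~\eqref{eq:Nweak}.

\section{Position and width in the polar regime\label{app:width}}
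Here $\alpha>\beta+\gamma$, $p=\alpha+\beta\cos\tau$, and a dot denotes $d/d\tau$.

\textit{Position.} Apply the transformation $\hat L$ with $r(0)$ replaced by $\tanh\chi_0(\tau)$, where $\tanh2\chi_0=\gamma/p$. It diagonalizes the matrix in Eq.~\eqref{eq:sys}, and the new phase obeys $\dot\vartheta=2\sqrt{p^2-\gamma^2}-2\dot\chi_0\sin\vartheta$. Averaging gives
\begin{align}
\Big|W-\frac1\pi\int_0^{2\pi}\sqrt{p^2-\gamma^2}\,d\tau\Big|
\le\frac1\pi\Big[{\rm artanh}\frac\gamma{\alpha-\beta}-{\rm artanh}\frac\gamma{\alpha+\beta}\Big].
\label{eq:adiab}
\end{align}
For large $\alpha$, this reads $W=2\alpha-\gamma^2/\alpha+O(\alpha^{-2})$.

\textit{Width.} Since $b$ is purely imaginary, the edge condition $|\Delta|=1$ means ${\rm Im}(a\pm b)=0$. At an edge, the period map therefore fixes the phase $0$ or $\pi$, as found in Ref.~\cite{KR}. The advance of each of these two phases increases strictly with $\alpha$. The edges are the two values of $\alpha$ at which these advances equal $2\pi J$.

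We measure the advances in the fixed basis $\hat L(\alpha_J^*)$. By Eq.~\eqref{eq:adv}, at $\alpha_J^*$ they are $2\pi J\pm2\arctan(\tanh2\pi\lambda_J^*)$. Equation~\eqref{eq:width} follows if we show that their $\alpha$ derivatives lie between $4\pi Q^{-2}$ and $4\pi Q^2$ on the resonance.

For $v=e^{i\varphi}u$, Eq.~\eqref{eq:sys} gives $d\ln|u|^2/d\tau=2\gamma\sin\varphi$. Together with Eq.~\eqref{eq:rsj}, this implies
\begin{align}
\frac{\partial\varphi(2\pi)}{\partial\alpha}=2\int_0^{2\pi}\frac{|u(\tau)|^2}{|u(2\pi)|^2}\,d\tau,\qquad
\frac d{d\tau}\ln\big[|u|^2(p+\gamma\cos\varphi)\big]=\frac{\dot p}{p+\gamma\cos\varphi}.
\end{align}
Let $Q_1=(\alpha_J^-+\beta-\gamma)/(\alpha_J^--\beta-\gamma)\le Q$. Because $p$ is monotone on each half period, the second identity shows that $|u|^2(p+\gamma\cos\varphi)$ changes by at most a factor $Q_1$ within a period. The quantity $p+\gamma\cos\varphi$ changes by at most a factor $Q$. Finally, $d\theta/d\varphi$ lies between $e^{-2\chi}$ and $e^{2\chi}$, where $\tanh\chi=r(0)\le r_0(0)$ gives $e^{2\chi}\le\sqrt{Q/Q_1}$. The product of the three factors is at most $Q^2$, as required.

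\section{Trace formula and shift of the resonance\label{app:trace}}
We specialize the standard expression of the monodromy through Stokes multipliers (see Ref.~\cite{G18}) to our normalization. Let $(\tilde u,\tilde v)$ be the decaying solution for the parameter $-\alpha$. Then $\bm w(\sigma)=(\tilde v(\sigma-i\pi),-\tilde u(\sigma-i\pi))^{\rm T}$ solves Eq.~\eqref{eq:imag} for $\alpha$. The matrix $\hat T$ acts on solutions as the shift $\sigma\to\sigma-2\pi i$. Evaluating Wronskians at $\sigma\to+\infty+i\pi$ and using Eq.~\eqref{eq:wr}, we find
\begin{align}
\det[\bm w,\bm y]=e^{-i\pi\alpha},\quad
\det[\bm w,\hat T\bm y]=e^{i\pi\alpha},\quad
\det[\hat T\bm y,\bm y]=-2\pi i\gamma S(\alpha),\quad
\det[\hat T\bm w,\bm w]=-2\pi i\gamma S(-\alpha).
\end{align}
These fix three elements of $\hat T$ in the basis $(\bm w,\bm y)$, and $\det\hat T=1$ fixes the fourth. The result is
\begin{align}
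\Delta=\cos2\pi\alpha+2\pi^2\gamma^2S(\alpha)S(-\alpha).
\label{eq:trace}
\end{align}
For generic $\alpha$, insert Eq.~\eqref{eq:series} and use the reflection formula for $\Gamma$:
\begin{align}
\Delta=\cos2\pi\alpha+(\cos2\pi\nu-\cos2\pi\alpha)\Big\{1-\beta^2\sum_{j\in\mathbb Z}\frac{j(j+1)}{[(j+\alpha)^2-\nu^2][(j+1+\alpha)^2-\nu^2]}+O(\beta^4)\Big\}.
\end{align}
The residues of the summand at $j+\alpha=\nu$ and $\nu-1$ add up to $K=-\gamma^2/[\nu(4\nu^2-1)]$, and the other two add up to $-K$. The sum is therefore $\pi K[\cot\pi(\alpha-\nu)-\cot\pi(\alpha+\nu)]$, and
\begin{align}
\Delta=\cos2\pi\nu+\frac{2\pi\gamma^2\beta^2\sin2\pi\nu}{\nu(4\nu^2-1)}+O(\beta^4).
\end{align}
By analyticity this holds for all $\alpha$. Locating the extremum near $\nu=J/2$ gives Eq.~\eqref{eq:shift}.

\end{document}
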